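# Sharper bounds on charged primaries in CFTs with $\mathcal W_3$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unitary, modular invariant CFTs with a $\mathcal W_3$ algebra. At large central charge we prove that some primary with nonzero $\mathcal W_3$ charge obeys both $h\le c/18.25+o(c)$ and $\bar h\le \bar c/18.25+o(\bar c)$. For $c=\bar c$ this lowers the bound on its dimension from $c/6$ to $c/9.1266$, with no assumption on the neutral spectrum. The result is one member of a family of bounds that trade $h$ against $\bar h$. At any $c>2$, in the absence of extra currents, we show that charged primaries occur below $h=c/24$, and that their weights and charges are dense in the whole region allowed by extremality of higher spin black holes.

## I. Introduction

Modular invariance limits how heavy the first primary of a two-dimensional CFT can be. At large $c=\bar c$, Hellerman's bound $\Delta\lesssim c/6$ [1] has been improved analytically to $c/8.503$ [2], and numerical extrapolation gives $c/9.08$ [3]. The black hole threshold $c/12$ does not follow from the Virasoro torus partition function alone [4], although it is reached, up to one exceptional value, under hypotheses on spectral statistics [5].

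Less is known about charged operators. For a $U(1)$ current the analytic bound is $c/6$ [6], and numerics indicate $c/\alpha$ with $\alpha>8$ [7]. For the $\mathcal W_3$ algebra, Apolo [8] obtained

$$h<\frac{c}{12}+O(1),\qquad \bar h<\frac{\bar c}{12}+O(1) \tag{1}$$

for the lightest charged state. He also found a state with charge $|w|\gtrsim\sqrt{8/(5\pi c)}\,|h-c/24|$, and suggested that 12 might be replaced by 24 in eq. (1). Further constraints on primaries, including the unitarity bound $h\ge (c-2)/32$, were derived in ref. [9].

In this paper we strengthen the bounds of ref. [8] and establish them for $\mathcal W_3$ *primaries*. The distinction matters: since $W_0L_{-3}|0\rangle=6W_{-3}|0\rangle$, the vacuum module already contains charged states with $h=3$. Define

$$\kappa(s)=\frac2\pi\,\mathrm{arcsinh}\,s .$$

Our main result is the following. Fix $s>0$ and let $c,\bar c\to\infty$ at fixed ratio. Then every unitary, modular invariant CFT with a left-moving $\mathcal W_3$ algebra has a primary with $w\neq0$ and

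$$h\le\frac{c}{24}\big[1+\kappa(t)^2+o(1)\big],\qquad \bar h\le\frac{\bar c}{24}\big[1+\kappa(1/t)^2+o(1)\big], \tag{2}$$

for $t=s$ or $t=1/s$. The error terms are uniform over theories. Additional currents, such as a second $\mathcal W_3$ algebra, are allowed, and no sparseness is assumed.

At $s=1$ the two alternatives coincide, and eq. (2) replaces 12 by $18.253\ldots$ in both parts of eq. (1). For $c=\bar c$ it gives

$$\Delta\le\frac{c}{12}\Big[1+\frac{4}{\pi^2}\log^2(1+\sqrt2)\Big]+o(c)=\frac{c}{9.1266\ldots}+o(c). \tag{3}$$

Although the operator is required to be charged, this slope is below those of refs. [2, 3].¹ Other values of $s$ give new information. For example, there is a charged primary with one weight $\lesssim c/12$ and the other $\lesssim c/22.38$.

We also obtain results at finite central charge, $c>2$ and $\bar c>1$. The charged primaries satisfy

$$\inf\bar h\le\frac{\bar c-1}{24},\qquad \inf h\le\frac{c-2}{24}, \tag{4}$$

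where the second inequality assumes that $\mathcal W_3$ is the full left-moving chiral algebra. Thus each of the two chiral bounds suggested in ref. [8] holds separately. Under the same assumption, the values $(h,w)$ of primaries are dense in the region

$$h\ge\frac{c-2}{24},\qquad |w|\le\frac{8}{3\sqrt{22+5c}}\Big(h-\frac{c-2}{24}\Big)^{3/2}. \tag{5}$$

At large $c$ the boundary of this region is the extremality bound for $SL(3)$ higher spin black holes [11]. The charges it guarantees exceed those of ref. [8] by a factor of order $\sqrt{h-c/24}$.

Our functionals are contour integrals over the modular parameter, an idea used in refs. [2, 12]. The kernel is different, and we do not require positivity on heavy states. We show instead that heavy states contribute negligibly, in the spirit of refs. [13, 14]. For eqs. (4) and (5) we add charge to the lightcone argument of refs. [9, 15], whose Virasoro version is treated rigorously in ref. [16]. The density we find is the known modular kernel of the vacuum [17], which underlies the higher spin Schwarzian limit [18].

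¹ Ref. [10] lists a preprint titled *The spinless modular bootstrap at large central charge*, which we have not seen. We claim no priority for the value of the slope in the uncharged, spinless problem.

## II. Partition functions and their modular transformations

We assume a unique vacuum, a discrete spectrum, a convergent partition function $Z$, and a Hilbert space that is a sum of unitary highest weight modules of $\mathcal W_3$ with $c>2$. As in ref. [8], modular invariance includes covariance of torus one-point functions. Thus a field $\mathcal O$ of weight $n$ built from $T$ and $W$ obeys $\langle\mathcal O\rangle_{-1/\tau}=\tau^n\langle\mathcal O\rangle_\tau$.

Let $\lambda$ run over the irreducible left-moving modules in the Hilbert space, with highest weights $(h,\bar h,w)$. Right-moving descendants are counted separately. This is harmless, since passing to the right-moving primary lowers $\bar h$ and preserves $h$ and $w$. We call $\lambda$ charged if $w\ne0$. Set

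$$\xi=\frac{16}{22+5c},\qquad Q^2=\frac{c-2}{24},\qquad E=h-Q^2,\qquad \bar E=\bar h-\frac{\bar c}{24},\qquad u=\frac{3w}{2\sqrt\xi},$$

and write $Q=b+1/b$ with $\mathrm{Re}\,b>0$ and $|b|\le1$. We introduce momenta $P=(P_1,P_2,P_3)$, with $\sum_i P_i=0$, through

$$E=\tfrac12P^2,\qquad u=\tfrac{3\sqrt3}{2}P_1P_2P_3 .$$

Real $P$ corresponds to $u=E^{3/2}\cos3\varphi$, with $\varphi$ the polar angle of $P$. This is the region (5).

We use the following standard facts [19–21].

- The Verma module $M(P)$ is reducible only if $P_i-P_j=i(mb+n/b)$ for some $i\neq j$ and integers $m,n\ge1$.
- For $c>2$, traces over the vacuum module are alternating sums of traces over $M(P_g)$, where $P_g=i(\rho/b+b\,g\rho)$, $g\in S_3$ and $\rho=(1,0,-1)$.
- The level-one Kac determinant is

$$\xi\big[h^2(4h-3Q^2)-4u^2\big]=\xi\prod_{i<j}\big[(P_i-P_j)^2+Q^2\big]. \tag{6}$$

In particular, unitarity implies $|u|\le h^{3/2}$.

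The $P_i$ are the roots of a real cubic, so either $P$ is real or $P=(a+i\sigma,a-i\sigma,-2a)$ with $\sigma>0$. In the second case eq. (6) equals $\xi(Q^2-4\sigma^2)|(3a+i\sigma)^2+Q^2|^2$. A unitary module is therefore the vacuum, $(a,\sigma)=(0,Q)$, or has $\sigma\le Q/2$. Also $\mathrm{Re}(mb+n/b)\ge Q$, with equality only for $m=n=1$. Hence only three types of module occur:

1. Irreducible Verma modules.
2. Modules with $\sigma=Q/2$. The level-one null vector has momentum $P'$, obtained by $\sigma\to(1/b-b)/2$, and $M(P')$ is irreducible. Its dimension at each level equals the order of vanishing of the Kac determinant, so the module is $M(P)/M(P')$.
3. The vacuum, whose six constituents lie at levels $0,1,1,3,3,4$. They have $u^2=O(c)$ at large $c$.

For a function $\phi(E,u)$, let $[\phi]_\lambda$ denote its signed sum over the Verma constituents of $\lambda$. For the three types,

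$$[q^E]_\lambda=q^E,\qquad q^E(1-q),\qquad q^E(1-q)^2(1-q^2). \tag{7}$$

Now put $\tau=i\beta$ and $\bar\tau=-i\bar\beta$, and define

$$\Theta_m(\beta,\bar\beta)=\sum_\lambda\big[Y_m\,e^{-2\pi\beta E}\big]_\lambda\,e^{-2\pi\bar\beta\bar E},\qquad Y_m=E^{3m/2}\cos3m\varphi .$$

Each $Y_m$ is a polynomial in $E$ and $u$ that is harmonic in $P$. For instance $Y_2=2u^2-E^3$. In Appendix A we show that

$$\Theta_m(1/\beta,1/\bar\beta)=i^{3m}\beta^{3m+1}\,\Theta_m(\beta,\bar\beta). \tag{8}$$

By analyticity this holds for independent $\beta,\bar\beta$ with positive real parts. Transformation laws for insertions of $W_0^n$ were studied in refs. [8, 22, 23]. In the basis $Y_m$ there are no anomalous terms.

We next extract a relation that is positive on neutral primaries. Write $\phi^S(\beta,\bar\beta)=\phi(1/\beta,1/\bar\beta)$, $\theta=\beta\partial_\beta$ and $v=2\pi\beta E$, and let

$$f=\beta^{1/2}\Theta_0,\qquad K=\beta^{7/2}\sum_\lambda[u^2e^{-v}]_\lambda\,e^{-2\pi\bar\beta\bar E}.$$

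Then $f^S=f$, and $\theta$ changes sign under $S$. Inserting $v^j$ in $f$ amounts to acting with the rising factorial $(\frac12-\theta)_j$. By eq. (8), the function $\beta^{7/2}\Theta_2=2K-(2\pi)^{-3}(\frac12-\theta)_3f$ is odd under $S$. Setting its even part to zero gives

$$K+K^S=\frac{9}{16\pi^3}\Big(\theta^2+\frac5{12}\Big)f. \tag{9}$$

Let $\alpha=\frac12+i\sqrt{5/12}$. The argument of $(\alpha)_{2n}$ increases without bound, in steps smaller than $\pi$. So there are $n\ge1$ and $g_1,g_2\ge0$ with $1+g_1(\alpha)_{2n}+g_2(\alpha)_{2n+2}=0$. Define

$$G(v)=\sum_jG_jv^j=1+g_1v^{2n}+g_2v^{2n+2}.$$

By construction, $\sum_jG_j(\frac12-\theta)_j=\frac{9}{16\pi^3}(\theta^2+\frac5{12})\,r(\theta)$ for a real polynomial $r$. Acting with $r(\theta)$ on eq. (9), we find

$$\Xi\equiv\big(r(-\theta)K\big)^S-r(-\theta)K=\beta^{1/2}\sum_\lambda\Big[\big(G(v)-\beta^3u^2R(v)\big)e^{-v}\Big]_\lambda e^{-2\pi\bar\beta\bar E}. \tag{10}$$

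Here $R$ is the polynomial produced by $r(\theta)+r(-\theta)$ acting on $K$. It is independent of $c$, and $\deg R\le\deg G-2$. The first expression shows that $\Xi^S=-\Xi$.

## III. Bounds on charged primaries

For $s>0$ and $0\le y\le\pi/2$, let

$$x_s(y)=\mathrm{arcsinh}(s\sin y),\qquad I_s(y)=\int_0^y x_s(y')\,dy' .$$

The function $x_s(y)$ increases with both $s$ and $y$. Define an increasing function $V_s(\epsilon)$ on $\epsilon>-\pi^2/8$ by

$$V_s(X^2/2)=\max_{0\le y\le\pi/2}\big[Xy-I_s(y)\big],\qquad V_s(-y^2/2)=-I_{1/s}(y). \tag{11}$$

Throughout, $X=\sqrt{2\max(\epsilon,0)}$.

Fix $0<y_0<y_1<y_2<\pi/2$ and rescale the energies:

$$N=\frac{\pi c}{6y_0^2},\qquad \epsilon=\frac{2\pi E}{N}\ge-\frac{y_0^2}{2}.$$

We define $\bar N$, $\bar\epsilon$ and $\bar X$ in the same way. Constants below may depend on $s$, the $y_i$ and $c/\bar c$, but not on the theory. For real $\beta,\bar\beta>0$ we have

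$$\sum_\lambda e^{-N\beta\epsilon-\bar N\bar\beta\bar\epsilon}\le Z(\beta,\bar\beta)\le Z(1,1)\,e^{\frac12y_0^2\left[N\max(\beta,1/\beta)+\bar N\max(\bar\beta,1/\bar\beta)\right]}. \tag{12}$$

To see the second inequality, use $h,\bar h\ge0$ to lower to 1 any argument that exceeds 1, apply $S$, and repeat.

Our functionals are built from the curve $\sinh x=s\sin y$. Parametrize it by $x=\mathrm{arcsinh}\sqrt{s\zeta}$ and $y=\arcsin\sqrt{\zeta/s}$, and set

$$\beta_s(\zeta)=\frac yx,\qquad \Phi_s(\zeta)=\frac12\int_0^\zeta(y\,dx-x\,dy),$$

$$\omega_{s,\bar s}(\phi)=\int_{-i\infty}^{i\infty}\frac{d\zeta}{i}\int_{-i\infty}^{i\infty}\frac{d\zeta'}{i}\;e^{-N\Phi_s(\zeta)-\bar N\Phi_{\bar s}(\zeta')}\,\phi\big(\beta_s(\zeta),\beta_{\bar s}(\zeta')\big). \tag{13}$$

The action on a single term $\beta^ke^{-2\pi\beta E-2\pi\bar\beta\bar E}$, with $k\geq0$, is $F_s^{k}(\epsilon)\bar F^0_{\bar s}(\bar\epsilon)$, where

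$$F_s^{k}(\epsilon)=\int_{-i\infty}^{i\infty}\frac{d\zeta}{i}\,\beta_s^k\,e^{-N(\Phi_s+\beta_s\epsilon)}$$

and $\bar F$ is defined with $\bar N$. Appendix B establishes three properties at large $N$.

**(i)** $\omega_{s,\bar s}$ acts term by term on $f$ and $\Xi$, and $\omega_{s,\bar s}(\phi^S)=\omega_{1/s,1/\bar s}(\phi)$.

**(ii)** Uniformly on compact subsets of $-\pi^2/8<\epsilon<\frac12\mathrm{arcsinh}^2s$,

$$F_s^k(\epsilon)=(1+o(1))\,N^{-1/2}\,p_s(\epsilon)\,V_s'(\epsilon)^k\,e^{-NV_s(\epsilon)},$$

where $p_s$ and $V_s'$ are continuous and positive.

**(iii)** Uniformly for $\epsilon\ge-y_0^2/2$, we have $|F_s^k(\epsilon)|\le e^{-NV_s(\epsilon)+o(N)(1+X)}$.

Null states shift $\epsilon$ by multiples of $2\pi/N$. So (iii) also holds for $[F_s^k]_\lambda$, while (ii) acquires one of the positive factors in eq. (7), with $q=e^{-2\pi V_s'(\epsilon)}$.

### A. Suppression of heavy states

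Let $U_s$ be defined as in eq. (11), but with the maximum restricted to $y\le y_1$. Then $U_s\le V_s$, with equality exactly when $X\le x_s(y_1)$. Put $\bar s=1/s$ and introduce positive weights

$$m_\lambda=e^{-NU_s(\epsilon)-\bar NU_{\bar s}(\bar\epsilon)},\qquad m'_\lambda=e^{-NU_{1/s}(\epsilon)-\bar NU_{1/\bar s}(\bar\epsilon)},\qquad \mathcal N=\sum_\lambda(m_\lambda+m_\lambda').$$

We call a quantity *negligible* if its modulus is at most $e^{-\gamma N}\mathcal N$ at large $N$, for a constant $\gamma>0$. Let $B_s(y)$ be the box $X\le x_s(y)$, $\bar X\le x_{1/s}(y)$. We claim that, for every $y_2\in(y_1,\pi/2)$,

$$\sum_{\lambda\notin B_s(y_2)}m_\lambda\quad\text{and}\quad\sum_{\lambda\notin B_{1/s}(y_2)}m'_\lambda\quad\text{are negligible}. \tag{14}$$

By the symmetry $s\leftrightarrow1/s$ it suffices to treat the first sum.

Consider first very heavy states. Since $U_s(\epsilon)\le\epsilon+C$, and characters are bounded by Verma characters, we have $Z(1,1)\le e^{CN}\mathcal N$. Take $L_1,L_2\ge y_0$ and use eq. (12) at $\beta=y_0/L_1$, $\bar\beta=y_0/L_2$. It shows that at most $Z(1,1)e^{y_0(NL_1+\bar NL_2)}$ modules have $X\le L_1$ and $\bar X\le L_2$. On the other hand $U_s\ge y_1X-C$, and $y_1>y_0$. Summing over unit cells, we see that $\mathcal N$ is finite and that, for a large constant $L$,

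$$\sum_{X+\bar X>L}(m_\lambda+m'_\lambda)\,e^{o(N)(1+X+\bar X)}\quad\text{is negligible}. \tag{15}$$

We may therefore treat the error factor in (iii) as $e^{o(N)}$.

By compactness, it remains to show that each point $(\epsilon_1,\bar\epsilon_1)$ outside $B_s(y_1)$ has a neighborhood of negligible weight. Define $s'\ge s$ and $\Lambda\geq0$ by

$$x_{s'}(y_1)=\max\big(X_1,x_s(y_1)\big),\qquad \Lambda=I_{s'}(y_1)-I_s(y_1).$$

Define $\bar s'\ge\bar s$ and $\bar\Lambda$ likewise. At least one of $s'>s$ and $\bar s'>\bar s$ holds. For $\epsilon\ge-y_0^2/2$ and some $\gamma>0$,

$$V_{s'}+\Lambda\ge U_s,\quad\text{with equality at }\epsilon_1, \tag{16}$$

$$V_{s'}+\Lambda\ge U_s+\gamma\quad\text{if }X\ge x_{s'}(y_2), \tag{17}$$

$$V_{1/s'}+\Lambda\ge U_{1/s}+\int_{y_0}^{y_1}(x_{s'}-x_s)\,dy, \tag{18}$$

and similarly for the right-movers.

Let us check these. For $\epsilon\ge0$, the difference $I_{s'}-I_s$ is nondecreasing, so $V_{s'}\ge U_{s'}\ge U_s-\Lambda$. For $\epsilon<0$, eq. (16) follows from $I_{1/s'}\le I_{1/s}$. Equality at $\epsilon_1$ is immediate if $s'=s$, and otherwise holds because both maxima are attained at $y_1$. Equation (17) follows because $V_{s'}-U_{s'}$ is positive and increasing for $X>x_{s'}(y_1)$. For $\epsilon\ge0$, eq. (18) follows from $V_{1/s'}\ge V_{1/s}\geq U_{1/s}$. For $\epsilon=-y^2/2$ with $y\le y_0$, we have $V_{1/s'}+\Lambda-U_{1/s}=\int_y^{y_1}(x_{s'}-x_s)$, which again gives eq. (18).

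Now apply (i) to $f=f^S$:

$$e^{-N\Lambda-\bar N\bar\Lambda}\sum_\lambda[F^{1/2}_{s'}]_\lambda\,\bar F^0_{\bar s'}=e^{-N\Lambda-\bar N\bar\Lambda}\sum_\lambda[F^{1/2}_{1/s'}]_\lambda\,\bar F^0_{1/\bar s'} .$$

The right side is negligible by (iii) and eq. (18). On the left, the terms with $X>x_{s'}(y_2)$ or $\bar X>x_{\bar s'}(y_2)$ are negligible by (iii) and eqs. (16) and (17). The remaining terms therefore sum to at most $e^{-\gamma' N}\mathcal N$, for some $\gamma'>0$.

By (ii), all these remaining terms are positive. By the equality in eq. (16), those in a small neighborhood of $(\epsilon_1,\bar\epsilon_1)$ exceed $e^{-\gamma'N/2}m_\lambda$. This neighborhood thus has negligible weight, which proves eq. (14).

### B. Joint bound on $h$ and $\bar h$

Since $\Xi^S=-\Xi$, property (i) gives the sum rule

$$\omega_{s,1/s}(\Xi)+\omega_{1/s,s}(\Xi)=\sum_\lambda(t_\lambda+t'_\lambda)=0, \tag{19}$$

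where

$$t_\lambda=\bar F^0_{1/s}(\bar\epsilon)\Big[\sum_jG_j(2\pi E)^jF_s^{j+1/2}-u^2\sum_jR_j(2\pi E)^jF_s^{j+7/2}\Big]_\lambda$$

and $t'_\lambda$ is obtained by $s\to1/s$. Suppose that $B_s(y_2)\cup B_{1/s}(y_2)$ contains no charged primary.

Outside $B_s(y_2)$, property (iii) and the unitarity bound on $u$ give $|t_\lambda|\le m_\lambda e^{o(N)(1+X+\bar X)}$. The analogous bound holds for $t'_\lambda$ outside $B_{1/s}(y_2)$. By eqs. (14) and (15), these terms total at most $e^{-\gamma N}\mathcal N$ in modulus, for some $\gamma>0$.

Inside $B_s(y_2)$ every module is neutral, and we claim that

$$t_\lambda\ge \frac{1}{CN}\,e^{-NV_s(\epsilon)-\bar NV_{1/s}(\bar\epsilon)}. \tag{20}$$

For a Verma module this follows from (ii), because $u=0$, $G_0=1$, and $G$ contains only even powers with nonnegative coefficients. A neutral degenerate module has $E=-Q^2/4$ or $E=-Q^2$. The powers $E^j$ then agree across its constituents up to a factor $1+O(1/c)$, so every term of the first sum is again positive. Its constituents have $u=0$ in the first case and $u^2=O(c)$ in the second. Since $\deg R\le\deg G-2$, the second sum is smaller than the first by $O(1/c)$. This proves eq. (20), and the same argument applies to $t'_\lambda$.

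Choose $y_2'\in(y_1,y_2)$ so close to $y_1$ that replacing $V$ by $U$ changes the exponent by at most $\gamma N/2$ on $B_s(y_2')$, and likewise for the primed weights on $B_{1/s}(y_2')$. By eq. (14) with $y_2'$, these boxes carry at least half of $\mathcal N$. The positive terms in eq. (19) thus sum to at least $e^{-\gamma N/2}\mathcal N/(2CN)$. At large $N$ the other terms cannot cancel this, a contradiction.

Hence one of the two boxes contains a charged primary. For $t=s$ or $t=1/s$, it satisfies

$$E\le\frac{c}{24}\,\frac{\mathrm{arcsinh}^2\,t}{y_0^2},\qquad \bar E\le\frac{\bar c}{24}\,\frac{\mathrm{arcsinh}^2(1/t)}{y_0^2}.$$

Since $y_0$ may be taken arbitrarily close to $\pi/2$, eq. (2) follows.

### C. Bound on $\bar h$ at finite central charge

Let $\bar\chi(\bar\beta)=\sum_{\lambda:\,h=0}e^{-2\pi\bar\beta\bar E}$, and take $\beta\to0$ in eq. (9) at fixed real $\bar\beta$. In the dual channel $f$ is dominated by $E=-Q^2$. The term $K^S$ is exponentially smaller, since constituents with $u\neq0$ have $E\ge-Q^2+\min(1,3Q^2/4)$. Therefore

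$$K(\beta,\bar\beta)=\frac{9Q^4}{4\pi}\,\beta^{-5/2}e^{2\pi Q^2/\beta}\big[\bar\chi(1/\bar\beta)+o(1)\big]. \tag{21}$$

Modules of type 3, and those of type 2 with $a^2<1/2$, have bounded $E$. Their contribution to $K$ stays bounded and may be dropped. For the other modules of type 2, the null vector has charge $u'$ with

$$|u'/u|=\big|1-(a^2+Q^2/4)^{-1}\big|\le1.$$

What remains of $K$ is thus a sum of nonnegative terms from charged primaries.

If all of these have $\bar E\ge E_*$, eq. (21) implies

$$\bar\chi(1/\bar\beta)\le e^{-2\pi(\bar\beta-1)E_*}\,\bar\chi(1)\qquad\text{for }\bar\beta>1 .$$

For $\bar c>1$ the left side is at least the Virasoro vacuum character, which grows as $\bar\beta^{-3/2}e^{2\pi\bar\beta/24}$. Hence $E_*\le-1/24$, which is the first bound in eq. (4).

### D. Bounds on $h$ and $w$ at finite central charge

Assume now that the only states with $\bar h=0$ are those of the $\mathcal W_3$ vacuum module. Consider the positive measures

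$$\nu_{\bar\beta}=e^{-\pi\bar c/(12\bar\beta)}\sum_\lambda e^{-2\pi\bar\beta\bar E}\,\delta_\lambda .$$

As $\bar\beta\to0$, eq. (8) and dominated convergence leave only the vacuum in the dual channel:

$$\int[Y_me^{-2\pi\beta E}]\,d\nu_{\bar\beta}\;\longrightarrow\;\frac{i^{3m}}{\beta^{3m+1}}\big[Y_me^{-2\pi E/\beta}\big]_{\rm vac}=\int_{\mathbb R^2}Y_m\,e^{-\pi\beta P^2}\varrho(P)\,d^2P, \tag{22}$$

where

$$\varrho(P)=\frac16\prod_{i<j}4\sinh\big(\pi b(P_i-P_j)\big)\sinh\big(\pi (P_i-P_j)/b\big).$$

The equality uses the Weyl denominator formula and Hecke's identity

$$\int Y(P)\,e^{-\pi\beta P^2+2\pi iP\cdot k}\,d^2P=i^\ell\beta^{-\ell-1}Y(k)\,e^{-\pi k^2/\beta}$$

for harmonic $Y$ of degree $\ell$, evaluated at $k=P_g$. The density $\varrho$ is positive away from the lines $P_i=P_j$.

By eq. (7) and the case $m=0$, the integral $\int e^{-2\pi\beta E}d\nu_{\bar\beta}$ stays bounded for every $\beta>0$. Since $|u|\le h^{3/2}$, any sequence $\bar\beta\to0$ has a subsequence along which the parts of types 1, 2 and 3 converge to measures $\nu_1,\nu_2,\nu_3$ on the $(E,u)$ plane. The integrals in eq. (22) converge along with them.

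By uniqueness of the Laplace transform, the signed distribution in $E$ of the Verma constituents is supported on $E\ge0$. Null constituents lie at least one unit above their primaries, so they cannot cancel the bottom of the support. Hence each $\nu_i$ is supported on $E\ge0$, and $\nu_3=0$.

Let $\nu_2'$ be the image of $\nu_2$ under $P\to P'$. Each power of $u$ is a combination of the $Y_m$ with coefficients polynomial in $E$, and $u$ is bounded when $E$ is. Laplace uniqueness and the Weierstrass theorem then give

$$\nu_1+\nu_2-\nu_2'=\varrho\,d^2P .$$

The curve $\sigma=Q/2$, which supports $\nu_2$, meets neither the support of $\nu_2'$ nor the region of real $P$. Therefore $\nu_2=0$, and $\nu_{\bar\beta}\to\varrho\,d^2P$.

It follows that every open subset of the region (5) contains infinitely many primaries. This proves the density statement and the second bound in eq. (4). Combined with $|u|\le h^{3/2}$, it gives the exact value

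$$\sup_{h>0}\frac{|w|}{h^{3/2}}=\frac{8}{3\sqrt{22+5c}},$$

where the supremum is over primaries. Neither the exponent nor the coefficient in eq. (5) can be increased.

## IV. Discussion

The argument of Section III A uses only positivity and $S$-invariance, so it applies to other chiral algebras. For a unit-normalized $U(1)$ current $J$, let $\lambda$ run over all states and take $f=Z$. The Jacobi transformation law makes $\Xi=Z-4\pi\beta\langle J_0^2\rangle$ odd under $S$, and neutral states again obey eq. (20). Thus eqs. (2) and (3) hold for $U(1)$ charge. This improves the bound of ref. [6] and confirms the slope $\alpha>8$ indicated in ref. [7].

For the Virasoro algebra, take $f=\beta^{1/4}\eta(i\beta)Z$ and $\Xi=\theta f$. Modules with $h=0$ obey eq. (20), so eq. (2) holds for some primary with $h>0$.

We have not proved the bound $\Delta<c/12+O(1)$ suggested in ref. [8]. The two infima in eq. (4) need not be approached by the same operators. In view of the Virasoro spectra constructed in ref. [4], we do not expect that bound to follow from torus constraints alone. We also have not shown that the slope in eq. (3) is optimal, although its closeness to the extrapolation of ref. [3] is suggestive.

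Finally, we know of no compact unitary CFT with a $\mathcal W_3$ algebra at $c>2$ (see ref. [9]). If pure $SL(3)\times SL(3)$ higher spin gravity has such a dual, it must contain a charged primary less than $0.0263\,c$ above the BTZ threshold at large $c$. It must also contain primaries arbitrarily close to every point of the extremal curve.

## Appendix A: Modular transformation of $\Theta_m$

We use the free field realization of ref. [19]. On the cylinder, $T$ and $W$ are homogeneous differential polynomials in two free currents, written $J=(J_1,J_2,J_3)$ with $\sum_i J_i=0$. Up to terms with derivatives, $T=\frac12J^2$ and $W=\sqrt{3\xi}\,J_1J_2J_3$. The Fock module with zero mode $P$ is isomorphic to $M(P)$ for generic $P$. Traces at each level are polynomial in $P$, so they agree for all $P$.

The Fock trace of a normal-ordered monomial in the currents and their derivatives follows from Wick's theorem on the torus (see ref. [24], where harmonic polynomials play the same role for lattice theories). It equals $q^E/\eta^2$, with $q=e^{2\pi i\tau}$, times a sum over partial pairings:

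- An unpaired $J$ gives $P$, and an unpaired derivative of $J$ gives zero.
- A pair of undifferentiated currents gives $-E_2(\tau)/12$ times the metric.
- Any other pair $\partial^kJ,\partial^lJ$ gives a multiple of the modular Eisenstein series $E_{k+l+2}(\tau)$, or zero if $k+l$ is odd.

For a field $\mathcal O$ of weight $n$ built from $T$ and $W$, the trace over $M(P)$ therefore has the form

$$\frac{q^E}{\eta^2}\;e^{-E_2\nabla_P^2/24}\Big(r_{\mathcal O}(P)+\sum_j\phi_j(\tau)\,r_j(P)\Big). \tag{A1}$$

Here $r_{\mathcal O}$ is obtained by dropping derivatives and setting $J=P$. The $\phi_j$ are distinct monomials in $E_4$ and $E_6$ of weight $k_j>0$, and $r_j$ is homogeneous of degree $n-k_j$. The trace depends only on $(h,w)$, and $\nabla_P^2$ commutes with $S_3$. Hence every $r_j$ is $S_3$-invariant.

For an invariant homogeneous polynomial $r$ of degree $n$, define

$$\mathcal Z_r=\eta^{-2}\sum_\lambda\big[q^E\,e^{-E_2\nabla_P^2/24}\,r\big]_\lambda\,\bar q^{\bar E}.$$

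Any such $r$ is a polynomial in $E$ and $u$, so $r=r_{\mathcal O}$ for a normal-ordered polynomial $\mathcal O$ in $T$ and $W$. Summing eq. (A1) over the spectrum gives

$$\langle\mathcal O\rangle=\mathcal Z_r+\sum_j\phi_j\,\mathcal Z_{r_j}.$$

By induction on $n$, $\mathcal Z_r$ has modular weight $(n,0)$. For the harmonic polynomial $Y_m$ we have $\mathcal Z_{Y_m}=\Theta_m/\eta^2$. Together with $\eta(i/\beta)^2=\beta\,\eta(i\beta)^2$, this yields eq. (8).

## Appendix B: Properties of the functionals

**The curve.** The function $A(z)=\arcsin\sqrt z/\sqrt z=\int_0^1(1-zv^2)^{-1/2}dv$ is analytic and nonzero off $[1,\infty)$, and increasing for $z<1$. We have

$$\beta_s=\frac{A(\zeta/s)}{s\,A(-s\zeta)},\qquad x^2=s\zeta\,A(-s\zeta)^2,\qquad d\Phi_s=-\tfrac12x^2\,d\beta_s .$$

These are analytic in the plane cut along $(-\infty,-1/s]$ and $[s,\infty)$, and continuous up to each side of the cuts. On $(-1/s,s)$ both $\beta_s$ and $x^2$ have positive derivative. There $x^2/2$ runs from $-\pi^2/8$ to $x_*^2/2$, where $x_*=\mathrm{arcsinh}\,s$.

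By reflection it suffices to consider $\mathrm{Im}\,\zeta\ge0$. For $\mathrm{Im}\,\zeta>0$ both $x$ and $y$ lie in the open first quadrant, so $\mathrm{Re}\,\beta_s>0$. Moreover $\mathrm{Im}\,x<\pi/2$. As $\zeta\to\infty$ we have $|\zeta|\asymp e^{2\,\mathrm{Re}\,x}$ and $y=\frac\pi2+i(x-\log s)+O(1/|\zeta|)$. Hence

$$\beta_s\to i,\qquad \mathrm{Re}\,\beta_s\sim\frac{\pi}{2\,\mathrm{Re}\,x},\qquad \mathrm{Re}\,\Phi_s=\frac\pi4\,\mathrm{Re}\,x+O(1). \tag{B1}$$

**Property (i).** Under $(s,\zeta)\to(1/s,-\zeta)$ we have $\beta\to1/\beta$ and $x^2\to-\beta^2x^2$, so $\Phi$ is unchanged. This gives the transformation law.

By eqs. (12) and (B1), the sum of the absolute values of the terms of $f$ or $\Xi$ grows along the contour at most as $\exp[N(y_0^2/\pi+\delta)\,\mathrm{Re}\,x]$, for any $\delta>0$. Polynomial insertions are absorbed in $\delta$. The kernel decays as $\exp[-N\pi\,\mathrm{Re}\,x/4]$, and the same estimates hold in $\zeta'$. Since $y_0<\pi/2$, the sum and integrals converge absolutely at large $N$ and may be interchanged.

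**Monotonicity on the cuts.** Let $\Psi=\Phi_s+\epsilon\beta_s$ and $H=\mathrm{Re}\,\Psi$. We claim that for $-\pi^2/8<\epsilon<x_*^2/2$, the function $H$ increases strictly along both cuts, moving away from the branch points.

On the right cut, $x\ge x_*$ is real and $\mathrm{Re}\,y=\pi/2$. Therefore

$$\frac{dH}{dx}=\frac\pi4\Big(1-\frac{2\epsilon}{x^2}\Big), \tag{B2}$$

which is positive.

On the left cut, $x=r+i\pi/2$ and $y=it$, with $\cosh r=s\sinh t$. Let $D=r^2+\pi^2/4$ and $g(t)=t\coth t$. Then $d\,\mathrm{Re}\,\Phi_s=\frac\pi4dt$, $\mathrm{Re}\,\beta_s=\pi t/(2D)$ and $dr/dt=\coth r\coth t$. It follows that

$$\frac{4D^2}{\pi}\frac{dH}{dt}=D^2-2\epsilon\big[2g(t)g(r)-D\big].$$

For $\epsilon\le0$ this is positive because $D+2\epsilon>0$. For $\epsilon>0$, the inequality $g(t)^2\le1+t^2$ gives $2g(t)g(r)-D<t^2$, so it suffices to show $x_*t<D$. Convexity of $\log\sinh e^z$ in $z$ gives

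$$\sinh^2\!\sqrt{x_*t}\le\sinh x_*\sinh t=\cosh r<\sinh^2r+\sinh^2\tfrac\pi2\le\sinh^2\!\sqrt D .$$

The last step holds because $\sinh^2\!\sqrt z$ is a power series with positive coefficients and no constant term. This proves the claim.

**Property (ii).** Since $\Psi'=\beta_s'\,(\epsilon-x^2/2)$, there is a nondegenerate saddle $\zeta_\epsilon\in(-1/s,s)$ where $x^2=2\epsilon$. It is the maximum of $\Psi$ on $[-1/s,s]$. There $\Psi=\int_0^xy\,dx=V_s(\epsilon)$, and $V_s'(\epsilon)=\beta_s(\zeta_\epsilon)>0$.

On a short vertical segment above the saddle, $H>V_s(\epsilon)$. Consider the component of $\{H>V_s(\epsilon)\}$ in the closed upper half plane that contains this segment. If it were bounded, $H$ would have a local maximum in it. This cannot happen in the open half plane, where $H$ is harmonic. It cannot happen on $[-1/s,s]$, where $H\le V_s(\epsilon)$, nor on a cut, where $H$ is strictly monotonic.

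The component is therefore unbounded, and by eq. (B1) it contains a neighborhood of infinity. We can thus deform the contour so that it crosses $\zeta_\epsilon$ vertically and has $H>V_s(\epsilon)$ everywhere else. Laplace's method gives (ii), with $p_s=\sqrt{2\pi/|\Psi''(\zeta_\epsilon)|}$. Since $\beta_s$ is bounded, the same contour, adjusted near the saddle, works for nearby $\epsilon$. The estimate is therefore locally uniform.

**Property (iii).** Fix a small $\delta>0$. For $\epsilon\le x_*^2/2-\delta$ the bound follows from (ii). For larger $\epsilon$ we wrap the contour around the right cut, which eq. (B1) allows.

If $X\ge x_*$, integrating eq. (B2) gives

$$H=V_s(\epsilon)+\frac{\pi(x-X)^2}{4x}.$$

We have $|d\zeta|\le Ce^{2x}dx$. Splitting the integral at $x=2X$, we obtain $|F_s^k|\le Ce^{5X}e^{-NV_s(\epsilon)}$.

In the remaining range, $x_*^2/2-\delta\le\epsilon\le x_*^2/2$, the function $H$ on the cut differs from its value at $\epsilon=x_*^2/2$ by at most $\pi\delta/(2x_*)$. Since $V_s$ is increasing, $|F_s^k|\le Ce^{-NV_s(\epsilon)+N\pi\delta/(2x_*)}$. As $\delta$ is arbitrary, (iii) follows.
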